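\documentclass[twocolumn,aps,floatfix]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Averages to all orders and their critical exponents in type-III intermittent chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The natural measure of full-branch maps with type-III intermittency of order $z$ is shown to be an explicit singular factor times a function that is infinitely differentiable in the variable and in the control parameter $\epsilon$, up to the bifurcation. It follows that the average of every smooth variable is an infinitely differentiable function of $\epsilon^{1/(z-1)}$, with no logarithm at any order. The critical exponent is $\nu=1/2$ for $z=3$ and $\nu=2/(z-1)$ for $z\ge5$, and the amplitudes are obtained. This corrects the law proposed by Cavalcante and Rios Leite, which is proved to hold instead for rectified signals and one-sided maps. The results extend to dissipative skew products and to flows having them as return maps. For power-law reinjection the exponent is $\nu=\min\{\beta,2/(z-1)\}$, where $\beta$ is the exponent of the mean laminar length.
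\end{abstract}

\maketitle

\section{Introduction}

A chaotic signal is intermittent when it stays close to a periodic oscillation for long stretches, called laminar phases, and leaves it only in brief bursts. Pomeau and Manneville \cite{PM} sorted the simplest mechanisms by the way the periodic orbit is lost. Type III is the subcritical period doubling, in which a Floquet multiplier passes through $-1$. The deviation from the orbit then changes sign at every period while it slowly grows.

This behavior has been seen in lasers, circuits and arteries \cite{exps}. It is usually recognized from the mean laminar length, $\langle l\rangle\propto\epsilon^{-\beta}$. The exponent $\beta$ depends on the order $z$ of the nonlinearity \cite{Kodama} and on the reinjection \cite{Kim,Elaskar}, as does the scaling of the Lyapunov exponent \cite{Cosenza}. Cavalcante and Rios Leite \cite{CRL} proposed to measure the plain average of a variable as well. From Manneville's approximate density \cite{Manneville} they obtained
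\begin{equation}
\langle X\rangle\approx-\frac{\epsilon^{1/2}\ln\epsilon}{\pi}\ \ (z=3),\quad
\langle X\rangle\propto\epsilon^{\nu}\ \ (z>3),
\label{old}
\end{equation}
with $\nu=1/(z-1)$, so that $\nu+\beta=1$. They argued that this law carries over from the second iterate to nonsymmetrical maps and flows, and asked how it changes with nonuniform reinjection.

The rigorous theory addresses neighboring questions. At $\epsilon=0$, Thaler \cite{Thaler} showed that the invariant density is a regular function divided by the relative displacement of the map. For hyperbolic systems averages are differentiable in the parameters \cite{Ruelle}, but those estimates degenerate as $\epsilon\to0$. Linear response is known when $z$ varies and the fixed point stays neutral \cite{LR}, and Arima \cite{Arima} found the one-sided derivative at the value of $z$ where the density ceases to be normalizable. For a multiplier tending to the unit circle, exact results exist in special families with densities in closed form \cite{GI,Umeno}.

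Here the approach to the bifurcation is controlled to all orders, for a class of maps with no closed-form density. The results are stated in Sec.~\ref{sec:maps} and proved in Secs.~\ref{sec:lam}--\ref{sec:avg}. They show that the alternation of sign cancels the terms in Eq.~(\ref{old}). Section~\ref{sec:flow} treats finite dissipation and flows, and Sec.~\ref{sec:reinj} answers the question on reinjection.

\section{Normal form maps with type-III intermittency}
\label{sec:maps}

Let $I$ be a compact interval containing $0$. For $0\le\epsilon\le\epsilon_0$, let $M=M_\epsilon$ be a map of $I$ with $M(0)=0$ and finitely many monotone branches, at least two, each onto $I$. The inverse branches are $C^\infty$ in $(\epsilon,X)$ and have nonzero derivative in $X$. A prime on a function denotes $\partial_X$, and $\epsilon_0$ is reduced whenever needed.

In the \emph{alternating} case, which is type-III intermittency proper, $0$ is interior to a branch and
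\begin{equation}
M_0(X)=-X+\alpha X^2+O(X^3).
\label{flip}
\end{equation}
One then puts $T=M^2$. In the \emph{one-sided} case, $0$ is the left end of $I$ and $T=M$. An example is $(1+\epsilon)X+(1-\epsilon)X^z$ mod $1$. In both cases it is assumed that
\begin{equation}
T_\epsilon'(0)=1+\epsilon,\quad T_0(X)=X+\eta X^z+O(X^{z+1}),
\label{nf}
\end{equation}
with $\eta>0$ and $z\ge3$ odd, and that $|T_0'|>1$ at all other points, ends of branches included.

For $\epsilon>0$ the map $T$ is uniformly expanding. It has a unique absolutely continuous invariant probability $\mu$, which is ergodic \cite{Renyi}. By uniqueness $\mu$ is also invariant under $M$, and it gives the time averages $\langle\phi\rangle$ for almost every initial condition. A variable $\phi(\epsilon,X)$ is called smooth if it is $C^\infty$ on each closed branch. This includes $\ln|M'|$.

Let $g$ be the inverse branch of $T$ through $0$, and put
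\begin{equation}
p=z-1,\quad s=\epsilon^{1/p},\quad Q(\epsilon,X)=1-\frac{g(X)}{X}.
\end{equation}
The first result is that
\begin{equation}
d\mu=\frac{1}{Z(\epsilon)}\,\frac{H(\epsilon,X)}{Q(\epsilon,X)}\,dX,
\label{measure}
\end{equation}
where $Z$ normalizes the measure and \emph{$H$ is positive and $C^\infty$ on the closed rectangle $[0,\epsilon_0]\times I$}. By continuity $h_0=H(0,X)/[H(0,0)Q(0,X)]$ is invariant at $\epsilon=0$. It is Thaler's density, normalized so that $\eta X^ph_0\to1$ at the origin.

The second result is that in the alternating case every smooth variable satisfies
\begin{equation}
\langle\phi\rangle=\frac{B_\phi(s^2)+s^{p-1}A_\phi(\epsilon)}{B_1(s^2)+s^{p-1}A_1(\epsilon)},
\label{all}
\end{equation}
where the functions $A$ and $B$ are $C^\infty$ up to $0$ and $B_1(0)>0$. Thus \emph{every average is a $C^\infty$ function of $\epsilon^{1/(z-1)}$, including at $\epsilon=0$}.

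Write $\phi_*=\phi(0,0)$. For $z=3$ the expansion begins with a principal value,
\begin{equation}
\langle\phi\rangle=\phi_*+\frac{\sqrt{\eta\epsilon}}{\pi}\,\mathrm{P}\!\!\int_I[\phi(0,X)-\phi_*]h_0\,dX+O(\epsilon).
\label{z3}
\end{equation}
For $z\ge5$ the amplitude does not depend on the map away from the fixed point:
\begin{gather}
\langle\phi\rangle=\phi_*+b\,\frac{\sin(\pi/p)}{\sin(3\pi/p)}\Big(\frac{\epsilon}{\eta}\Big)^{2/p}+O(\epsilon^{3/p}),
\label{z5}\\
b=\tfrac12\big[\phi''(0,0)+\alpha\,\phi'(0,0)\big].
\label{b}
\end{gather}
Both amplitudes are linear in $\phi$ and nonzero for $\phi=X^2$. They therefore vanish only for exceptional variables, such as an odd variable in an odd map. The critical exponent is
\begin{equation}
\nu=\tfrac12\quad(z=3),\qquad \nu=\frac{2}{z-1}\quad(z\ge5).
\label{nu}
\end{equation}

The third result identifies what Eq.~(\ref{old}) describes. In both cases the rectified signal obeys
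\begin{equation}
\langle|X|\rangle=
\begin{cases}
-\dfrac1\pi\sqrt{\dfrac{\epsilon}{\eta}}\,\ln\epsilon+O(\epsilon^{1/2}),& z=3,\\[3mm]
\dfrac{(\epsilon/\eta)^{1/p}}{2\cos(\pi/p)}+O(\epsilon^{2/p}),& z\ge5.
\end{cases}
\label{rect}
\end{equation}
This average, and every smooth average of a one-sided map, is a $C^\infty$ function of the two quantities $s$ and $s^{p-1}\ln\epsilon$.

\section{Natural measure in the laminar phases}
\label{sec:lam}

Let $\mathcal E$ be the space of $C^\infty$ functions on $[0,\epsilon_0]\times I$. The norm $\|w\|_r$ is the supremum of the derivatives up to order $r$ in both variables, and $|w|_r$ uses $X$ derivatives only. A function that is smooth for $\epsilon>0$, with every derivative bounded, extends to an element of $\mathcal E$. It is therefore enough to work at $\epsilon>0$ with uniform bounds. The constants $C,c>0$ never depend on $\epsilon$, on $X$ or on the number of iterates, and $\asymp$ means equality up to such factors.

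Two standard tools are used. The first is a \emph{growth bound}. Suppose $Y_{k+1}=\chi_k(Y_k)$ for $k<n$, where the $\chi_k$ depend on parameters, $\|\partial_Y\chi_k\|\le1$, and each derivative of $\chi_k$ is bounded by a power of $n$. Then each derivative of $Y_n$ in $Y_0$ and the parameters is bounded by a power of $n$. This follows by induction on the order, since such a derivative obeys $D_{k+1}=(\partial_Y\chi_k)D_k$ plus terms involving only lower orders.

The second is an \emph{interpolation argument}. Suppose $w_n\in\mathcal E$, $\|w_{n+1}-w_n\|_0$ decays exponentially, and each $\|w_n\|_r$ grows at most as a power of $n$. Then $w_n$ converges in $\mathcal E$, because $\|w\|_r^2\le C\|w\|_0\|w\|_{2r}$ \cite{Hormander}.

Denote the inverse branches of $T$ by $g_0=g,g_1,\dots,g_d$. For $i\ge1$ one has $|g_i'|\le\theta<1$ and $|g_i|\ge c$. By Eq.~(\ref{nf}),
\begin{equation}
Q=\epsilon\,q_1(\epsilon,X)+X^pq_2(X),
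\label{Qform}
\end{equation}
with smooth $q_1,q_2$, $q_1(0,0)=1$ and $q_2(0)=\eta$. The function $1-g'$ has the same form with $z\eta$ in place of $\eta$. Both are positive when $\epsilon=0$ and $X\ne0$, so
\begin{equation}
Q\asymp1-g'\asymp\epsilon+X^p.
\label{comp}
\end{equation}
In particular $Q(Y)\le CQ(X)$ whenever $|Y|\le|X|$.

The transport of a density through the laminar phases is given by
\begin{equation}
L_0v=g'\cdot v\circ g,\qquad Sv=\sum_{n\ge0}L_0^nv.
\end{equation}
For $\epsilon>0$ one has $g'\le1-c\epsilon$, so $S=(1-L_0)^{-1}$ on bounded functions. By the growth bound the series may be differentiated term by term. With $X_n=g^n(X)$, the sum $\sum_n(g^n)'(X)[1-g'(X_n)]$ telescopes to $1$. Hence
\begin{equation}
\sum_{n\ge0}(g^n)'(X)\,Q(X_n)\asymp1.
\label{tele}
\end{equation}

The claim of this section is that for every $r$ there is an $\tilde r$ such that
\begin{equation}
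QSv\in\mathcal E,\qquad\|QSv\|_r\le C\|v\|_{\tilde r}\qquad(v\in\mathcal E).
\label{key}
\end{equation}
Termwise estimates cannot give this, since each $\epsilon$ derivative of the $n$th term costs a factor of order $n$. The series is instead summed in powers of $Q$, in the spirit of the normal form theory of local families \cite{IY}.

For $0\le t\le1$, the point $X^{(t)}=X-tXQ(X)$ lies between $g(X)$ and $X$. The ratio
\begin{equation}
\sigma_t=\frac{Q(X^{(t)})}{Q(X)}=1-tX\int_0^1Q'(X^{(t\tau)})\,d\tau
\label{sigma}
\end{equation}
is smooth in $(t,\epsilon,X)$ up to $\epsilon=0$. Since $|X^{(t)}|\ge c|X|$, Eq.~(\ref{comp}) gives $\sigma_t\ge c$. For $w\in\mathcal E$ and $j\ge0$,
\begin{align}
(1-L_0)(Q^{j-1}w)&=\partial_X\int_{g(X)}^XQ^{j-1}w\,dY\nonumber\\
&=\partial_X\Big[XQ^j\!\int_0^1\!\sigma_t^{j-1}w(X^{(t)})\,dt\Big]\nonumber\\
&=\partial_X\big[XQ^j(m_jw+Qw^*)\big].
\label{step}
\end{align}
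Here $m_j=\int_0^1\sigma_t^{j-1}dt$ is positive and smooth. Also $w^*\in\mathcal E$, because $w(X^{(t)})-w(X)$ is $Q$ times a smooth function.

Write $v=\partial_X(Xv_0)$, where $v_0=\int_0^1v(tX)\,dt$. Define successively $w_j=v_j/m_j$ and $v_{j+1}=-w_j^*$. The right side of Eq.~(\ref{step}) for $w=w_j$ is then $\partial_X[XQ^jv_j-XQ^{j+1}v_{j+1}]$. Summing over $j\le N$ and applying $S$ yields
\begin{equation}
Sv=\sum_{j=0}^NQ^{j-1}w_j+y,\qquad y=S(Q^Nq),
\label{split}
\end{equation}
where $Q^Nq=\partial_X(XQ^{N+1}v_{N+1})$, so that $q\in\mathcal E$.

The derivatives $y_{km}=\partial_X^k\partial_\epsilon^my$ of the remainder satisfy
\begin{equation}
|y_{km}|\le CQ^{N-1-k-2m}\qquad(k+2m\le N-1).
\label{rem}
\end{equation}
To see this, differentiate $y=g'\cdot y\circ g+Q^Nq$ to get
\begin{equation}
y_{km}=(g')^{k+1}\,y_{km}\circ g+E_{km}.
\label{tri}
\end{equation}
The term $E_{km}$ consists of $\partial_X^k\partial_\epsilon^m(Q^Nq)$ and of bounded multiples of $y_{\tilde k\tilde m}\circ g$. These have $\tilde m\le m$, $\tilde k+\tilde m\le k+m$ and $(\tilde k,\tilde m)\ne(k,m)$, and hence $\tilde k+2\tilde m<k+2m$. Induction on $k+2m$ gives $|E_{km}|\le CQ^{e+1}$, where $e=N-1-k-2m\ge0$. Iterating Eq.~(\ref{tri}) and using Eq.~(\ref{tele}),
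\[
|y_{km}|\le C\sum_n(g^n)'Q(X_n)^{e+1}\le CQ(X)^e,
\]
which is Eq.~(\ref{rem}).

By Eq.~(\ref{split}), all derivatives of $QSv$ of order up to $(N-1)/2$ are bounded. The construction is linear in $v$ and uses finitely many of its derivatives. As $N$ is arbitrary, Eq.~(\ref{key}) follows.

\section{Reinjection density near the bifurcation}
\label{sec:global}

The reinjection density is determined by the map itself. Following Thaler \cite{Thaler}, put $L_1v=\sum_{i\ge1}|g_i'|\,v\circ g_i$ and
\begin{equation}
Pv=L_1Sv=\sum_{\psi}|\psi'|\,v\circ\psi.
\end{equation}
The last sum runs over $\psi=g^m\circ g_i$ with $m\ge0$ and $i\ge1$. The images of these maps tile $I$, so $P$ preserves integrals. If $Pu=u$, then $h=Su$ satisfies $(L_0+L_1)h=h$ and is an invariant density of $T$. It must be shown that $u\in\mathcal E$.

Since $Q\circ g_i\ge c$ for $i\ge1$, Eq.~(\ref{key}) shows that $P$ maps $\mathcal E$ into itself. Applied to functions independent of $\epsilon$, it also bounds the parameter derivatives of the operator:
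\begin{equation}
|(\partial_\epsilon^kP)v|_r\le C|v|_{\tilde r},\qquad\tilde r=\tilde r(k,r).
\label{dP}
\end{equation}

The powers of $P$ lose no derivatives. Let $\psi_n=g_{i_n}\circ\dots\circ g_{i_1}$ with $i_1\neq0$, and let $\psi_k$ be its partial compositions. The $m$th nonzero index leaves a derivative of modulus at most $\theta^m$ and a point at distance at least $c$ from $0$. At that point $S1\le C$, by Eq.~(\ref{key}). This index and the zeros following it thus contribute at most $C\theta^m$ to $\sum_k|\psi_k'|$, and the whole sum is bounded. It follows that
\begin{equation}
|\partial_X^r\psi_n|\le C_r|\psi_n'|.
\label{dist}
\end{equation}
Indeed, suppose this holds up to order $r$. The derivatives of orders $1,\dots,r$ of
\[
\ln|\psi_n'|=\sum_{k<n}\ln|g'_{i_{k+1}}|\circ\psi_k
\]
are then bounded by $C\sum_k|\psi_k'|$, and exponentiation gives order $r+1$.

The branches of $P^n$ are compositions of this kind, and their images have disjoint interiors. Equation~(\ref{dist}) gives $|\psi'|\le C|\psi(I)|$ for each of them, so $\sum|\psi'|\le C$ and
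\begin{equation}
|P^nv|_r\le C|v|_r.
\label{powers}
\end{equation}
By the Leibniz rule, $\partial_\epsilon^k(P^n1)$ is a sum of $n^k$ terms. Each has at most $k$ differentiated factors, separated by powers of $P$. Equations~(\ref{dP}) and (\ref{powers}) therefore give
\begin{equation}
\|P^n1\|_r\le Cn^r.
\label{poly}
\end{equation}

Convergence comes from the usual coupling argument \cite{KKM}. Put $\Lambda=2C_2/(1-\theta)$. Call $v$ admissible if it is positive, has mean value $1$ on $I$, and satisfies $|v'|\le\Lambda v$. Such a function lies between $e^{-\Lambda|I|}$ and $e^{\Lambda|I|}$, and
\[
|(Pv)'|\le(C_2+\theta\Lambda)Pv=\tfrac12(1+\theta)\Lambda\,Pv.
\]
So $Pv$ is admissible. With $\lambda=\frac12(1-\theta)e^{-\Lambda|I|}$, the function $(Pv-\lambda)/(1-\lambda)$ is admissible too. Thus $P$ turns a difference of admissible functions into $1-\lambda$ times another such difference, and
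\begin{equation}
\|P^{n+1}1-P^n1\|_0\le e^{\Lambda|I|}(1-\lambda)^n.
\label{conv}
\end{equation}

By Eqs.~(\ref{poly}) and (\ref{conv}) and the interpolation argument, $P^n1/|I|$ converges in $\mathcal E$. The limit satisfies $Pu=u$, $\int u\,dX=1$ and $u\ge c$. Equation~(\ref{key}) now shows that $H=QSu\in\mathcal E$. Moreover $H\ge cQS1\ge c$, by Eqs.~(\ref{comp}) and (\ref{tele}). This proves Eq.~(\ref{measure}).

With this normalization the branches $i\ge1$ have total mass $1$ under $h=H/Q$. By Kac's formula, $Z=\int h\,dX$ is the mean number of iterates of $T$ between reinjections.

\section{Averages and exponents in the map}
\label{sec:avg}

It remains to expand $\int w\,dX/Q$ for $w=\phi H$. The region away from $0$ contributes a smooth function of $\epsilon$. Near $0$, Eq.~(\ref{Qform}) provides a smooth coordinate $\xi=X(q_2/q_1)^{1/p}$, in which
\[
\frac{w\,dX}{Q}=\frac{\tilde w(\epsilon,\xi)\,d\xi}{\epsilon+\xi^p},\qquad\tilde w=\frac{w}{q_1}\frac{\partial X}{\partial\xi}.
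\]
Malgrange's division theorem \cite{Malgrange} states that a smooth function can be written near the origin as
\begin{equation}
\tilde w=\sum_{j=0}^{p-1}c_j(\epsilon)\xi^j+(\epsilon+\xi^p)\,\hat w(\epsilon,\xi),
\label{div}
\end{equation}
with $c_j$ and $\hat w$ smooth. The $c_j(0)$ are the Taylor coefficients of $\tilde w(0,\xi)$. In particular, if $w(0,X)=kX^j+O(X^{j+1})$ with $j<p$, then
\begin{equation}
c_j(0)=k\,\eta^{-(j+1)/p},\qquad c_i(0)=0\quad(i<j).
\label{lead}
\end{equation}

Integrate Eq.~(\ref{div}) over $0<\xi<\delta$. For $j\le p-2$ the integral may be extended to infinity, since the added tail is smooth in $\epsilon$. The term $j=p-1$ gives a logarithm. The result is
\begin{align}
\int_{X>0}\frac{w\,dX}{Q}={}&\sum_{j=0}^{p-2}K_jc_j(\epsilon)s^{j+1-p}\nonumber\\
&-\frac{c_{p-1}(\epsilon)}{p}\ln\epsilon+A_+(\epsilon),
\label{half}
\end{align}
where $A_+$ is smooth and
\[
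K_j=\int_0^\infty\frac{t^jdt}{1+t^p}=\frac{\pi}{p\sin[(j+1)\pi/p]}.
\]
The same formula holds on $X<0$, with $(-1)^jc_j$ in place of $c_j$ and another smooth remainder.

In the alternating case the two sides are added. All odd $j$ cancel, and since $p-1$ is odd the logarithm cancels with them:
\begin{equation}
\int_I\frac{w\,dX}{Q}=2\sum_{j\ \mathrm{even}}K_jc_j(\epsilon)s^{j+1-p}+A(\epsilon).
\label{full}
\end{equation}
Taking $w=\phi H$ and $w=H$ proves Eq.~(\ref{all}). In particular
\begin{equation}
Z=2K_0H(0,0)\,\eta^{-1/p}s^{1-p}\,[1+O(s)],
\label{Z}
\end{equation}
which recovers $\beta=(z-2)/(z-1)$.

For $z=3$ take $w=(\phi-\phi_*)H$. Then $c_0=O(\epsilon)$, so its term in Eq.~(\ref{full}) is $O(s)$. The term $c_1\xi$ integrates to zero on a symmetric interval. The rest equals, up to $O(\epsilon)$, the principal value of the integral at $\epsilon=0$, which a smooth change of coordinate does not alter. Division by Eq.~(\ref{Z}), with $2K_0=\pi$, gives Eq.~(\ref{z3}).

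For $z\ge5$ the linear part of $\phi$ is removed first. Invariance implies $\langle M(X)-X\rangle=0$, so
\begin{equation}
\tilde\phi=\phi-\phi_*+\tfrac12\phi'(0,0)\,[M(X)-X]
\label{cob}
\end{equation}
has average $\langle\phi\rangle-\phi_*$. By Eq.~(\ref{flip}), $\tilde\phi(0,X)=bX^2+O(X^3)$. For $w=\tilde\phi H$, Eqs.~(\ref{lead}) and (\ref{full}) then give
\[
\int_I\frac{w\,dX}{Q}=2K_2\,bH(0,0)\,\eta^{-3/p}s^{3-p}+O(s^{4-p}).
\]
Division by $Z$ gives Eq.~(\ref{z5}).

For a rectified signal or a one-sided map, Eq.~(\ref{half}) is applied to each side separately. After multiplication by $s^{p-1}$, the numerator and the denominator are smooth functions of $s$ and $s^{p-1}\ln\epsilon$, and the denominator is positive at the origin. For $w=|X|H$ the leading term is $j=1$. It is the logarithm when $p=2$. Otherwise it has the relative coefficient $K_1/K_0=1/[2\cos(\pi/p)]$. This proves Eq.~(\ref{rect}) and the statement after it.

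An exactly solvable map of the real line provides an independent check. It is a generalized Boole transformation \cite{Umeno}, written in the reciprocal variable and with its sign reversed:
\[
M(X)=-\frac{(1+\gamma^2)X}{1-X^2}.
\]
The function $-M$ preserves the upper half plane and fixes $i\gamma$. The even density $\gamma/[\pi(\gamma^2+X^2)]$ is therefore invariant under both $-M$ and $M$. The variable $\phi=(X+X^2)/(1+X^2)$ has unit slope at the fixed point and no parity, and its average is exactly $\gamma/(1+\gamma)$. There is no logarithm. Here $\eta=2$, $\epsilon\approx2\gamma^2$ and $h_0=1/(2X^2)$, so Eq.~(\ref{z3}) gives the correct leading term $\gamma$.

\section{Averages in dissipative maps and flows}
\label{sec:flow}

Finite dissipation is described by a skew product
\begin{equation}
F(X,Y)=\big(M(X),\,G(\epsilon,X,Y)\big),
\end{equation}
where $M$ is alternating and $G$ maps a closed ball of any dimension into itself. It is assumed that $G$ and $\phi$ are smooth over each closed branch and that $\|\partial_YG\|\le\kappa<1$. The dissipation need not be strong. It will be shown that there is $\bar\phi\in\mathcal E$ such that
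\begin{equation}
\langle\phi\rangle_F=\langle\bar\phi\rangle_M.
\label{red}
\end{equation}
Related constructions give smooth disintegrations \cite{BM} and linear response \cite{AB} for skew products. The point here is smoothness of all orders up to $\epsilon=0$.

Fix $Y_0$. The numbers $\phi(F^{n+m}(X,Y))$ and $\phi(F^m(M^nX,Y_0))$ differ by $O(\kappa^m)$. By the ergodic theorem for $M$, time averages exist almost everywhere and equal
\begin{equation}
\langle\phi\rangle_F=\lim_{m\to\infty}\int\phi(F^m(X,Y_0))\,d\mu(X).
\label{lift}
\end{equation}

The probability that $X$ was reached from $g_i(X)$ is
\begin{equation}
\pi_i=|g_i'|\,\frac{H\circ g_i}{H}\,\frac{Q}{Q\circ g_i},\qquad\sum_i\pi_i=1.
\end{equation}
These functions belong to $\mathcal E$; for $i=0$ this uses $Q\circ g/Q=\sigma_1$. For $i\ge1$ one has $\pi_i\le CQ$. Given a word $\omega=(i_1,\dots,i_n)$, put $X_0=X$ and $X_k=g_{i_k}(X_{k-1})$, and define
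\[
\pi_\omega=\prod_{k=1}^n\pi_{i_k}(X_{k-1}),\qquad\phi_\omega=\phi\big(F^{2n-2}(X_n,Y_0)\big).
\]
Let $\bar\phi_n=\sum_\omega\pi_\omega\phi_\omega\in\mathcal E$. By a change of variables, $\int\bar\phi_n\,d\mu$ is the integral in Eq.~(\ref{lift}) with $m=2n-2$. Contraction in $Y$ gives $\|\bar\phi_{n+1}-\bar\phi_n\|_0\le C\kappa^{2n}$.

Apply the growth bound first to the $X_k$ and then to the $Y$ coordinates. It bounds the derivatives of $\phi_\omega$, and of each factor of $\pi_\omega$, by powers of $n$. A derivative of order $r$ of $\pi_\omega\phi_\omega$ has at most $(n+1)^r$ terms, each with at most $r$ differentiated factors. Sum the moduli over $i_n$, then over $i_{n-1}$, and so on. An undifferentiated factor sums to $1$, and a differentiated one to at most a power of $n$. Hence $\|\bar\phi_n\|_r$ grows at most as a power of $n$, and the interpolation argument gives Eq.~(\ref{red}).

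Equations~(\ref{all})--(\ref{nu}) therefore hold for $F$, with $\bar\phi$ in place of $\phi$. The local coefficients can be read off directly. The $Y$ coordinate of $F^{2n}(g^nX,Y_0)$ converges in $\mathcal E$, again by interpolation, to a function $\Gamma(X)$ whose graph at $\epsilon=0$ is the center manifold. The words whose first nonzero index is in position $k$ have total weight $O(Q)$. For them $\phi_\omega$ is within $O(\kappa^{2k})$ of $\phi(gX,\Gamma(gX))$. Since $gX-X=O(Q)$,
\begin{equation}
\bar\phi=\phi(X,\Gamma(X))+O(\epsilon+X^p).
\end{equation}
So $\phi_*$, and $b$ when $z\ge5$, are computed from the restriction of $\phi$ to the center manifold.

Now let $F$ be the return map of a flow. Let $\tau>0$ be the return time and $\phi$ the integral of a signal $\Phi$ over one return, both smooth over each branch. The time average of $\Phi$ is $\langle\phi\rangle/\langle\tau\rangle$, again a $C^\infty$ function of $s$. At $s=0$ it equals the average $\Phi_*=\phi_*/\tau_*$ over the critical periodic orbit. Its deviation from $\Phi_*$ is $\langle\phi-\Phi_*\tau\rangle/\langle\tau\rangle$. The leading term is thus given by Eq.~(\ref{z3}) or (\ref{z5}), applied to the reduction of $(\phi-\Phi_*\tau)/\tau_*$.

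\section{Exponents with nonuniform reinjection}
\label{sec:reinj}

The exponents need much less than the expansion to all orders. In this section $M$ is any measurable map of $I$ that is smooth near $(\epsilon,X)=(0,0)$ and has one of the two local forms of Sec.~\ref{sec:maps}. Let $\mu$ be an invariant probability with no atom at $0$. Let $J$ be the part of $I$ with $|X|\le\delta$, for a small fixed $\delta$.

The reinjection measure on $J$ is $\rho(U)=\mu(T^{-1}U\setminus J)$, and $R=\rho(J)$ is the rate of bursts. It is assumed that
\begin{equation}
\rho\{|X|<t\}\asymp R\,t^{1+a},\qquad\mu(I\setminus J)\le CR,
\label{hyp}
\end{equation}
for $0<t\le\delta$, with $-1<a<p-1$. The first condition is a power-law reinjection, uniform when $a=0$, and the two sides need not have equal weight. The second says that bursts have bounded mean duration.

Invariance gives $\mu(U)=\mu(gU)+\rho(U)$ for $U\subset J$, so $\mu(U)=\sum_n\rho(g^nU)$. Thus $\int_J|X|^jd\mu$ is the $\rho$ integral of $\sum_n|Y_n|^j$, summed over a laminar phase $Y_n=T^nY$. In such a phase
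\[
|Y_{n+1}|-|Y_n|\asymp|Y_n|(\epsilon+Y_n^p),\qquad|Y_{n+1}|\le2|Y_n|.
\]
Each term $|Y_n|^j$ is therefore comparable to the integral of $t^{j-1}/(\epsilon+t^p)$ from $|Y_n|$ to $|Y_{n+1}|$. The phase ends between $\delta$ and $2\delta$. Exchanging the order of integration,
\begin{equation}
\int_J|X|^jd\mu\asymp R\int_0^\delta\frac{t^{j+a}\,dt}{\epsilon+t^p}.
\end{equation}
The case $j=0$ gives the known law \cite{Kim,Elaskar}
\begin{equation}
\langle l\rangle=\frac{\mu(J)}{R}\asymp\epsilon^{-\beta},\qquad\beta=1-\frac{1+a}{p}.
\end{equation}
Normalization and Eq.~(\ref{hyp}) give $R\asymp\epsilon^\beta$, and hence
\begin{equation}
\langle|X|^j\rangle\asymp\epsilon^{\min\{\beta,\,j/p\}}\qquad(j\ge1),
\label{mom}
\end{equation}
with an extra factor $|\ln\epsilon|$ exactly when $\beta=j/p$.

In the alternating case, let $\phi$ be bounded, and smooth near the origin. Equation~(\ref{cob}) still applies and gives
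\begin{equation}
\langle\phi\rangle-\phi_*=b\langle X^2\rangle+O\big(\langle|X|^3\rangle+\epsilon\big).
\end{equation}
No such variable deviates by more than a constant times $\langle X^2\rangle$. This order is attained by $X^2$ and, when $\beta\ge2/p$, by every variable with $b\ne0$. The exponent is therefore
\begin{equation}
\nu=\min\Big\{\beta,\frac{2}{z-1}\Big\}=\min\Big\{\beta,\frac{2(1-\beta)}{1+a}\Big\}.
\label{gen}
\end{equation}
For rectified signals and one-sided maps, Eq.~(\ref{mom}) gives instead $\nu=\min\{\beta,(1-\beta)/(1+a)\}$. This reduces to $\nu+\beta=1$ when $a=0$.

The one-sided map $(1+\epsilon)X+X^z$ mod $1$ of Ref.~\cite{CRL} has a short third branch, so it falls under this section rather than Sec.~\ref{sec:maps}. Its branches are convex and increasing and start at $0$, and its slope at the origin exceeds $1$. Such a map has a nonincreasing invariant density $h$ \cite{LY}. Iterating $h\ge g'\cdot h\circ g$ a bounded number of times gives $h(1)\ge c\,h(\delta)$. So $h$ is comparable to a constant outside $J$, and Eq.~(\ref{hyp}) holds with $a=0$. The orders of magnitude in Eq.~(\ref{old}) are thus correct for that map. They do not carry over to an alternating map satisfying Eq.~(\ref{hyp}) with $a=0$, where $\langle X\rangle=O(\epsilon^{1/2})$ for $z=3$ whatever the value of $\alpha$.

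\section{Conclusion}

In conclusion, the regular factor of the natural measure is smooth up to the type-III bifurcation. Averages consequently have expansions to all orders in $\epsilon^{1/(z-1)}$, in full-branch maps, in dissipative skew products over them and in the associated flows. The contribution linear in the deviation from the periodic orbit cancels between successive periods. This removes the logarithm for $z=3$ and doubles the exponent for $z\ge5$.

There are two consequences for experiments. First, with uniform reinjection the cubic and the quintic nonlinearities both give $\nu=1/2$. The leading exponent of a plain average cannot separate them, as it was used to do in Ref.~\cite{CRL}, but a rectified average can.

Second, for the cubic nonlinearity Eq.~(\ref{gen}) reads $\nu=\beta$ for every admissible $a$, so $\nu+\beta$ need not equal one. The diode circuit of Ref.~\cite{CRL} gave $\beta=0.62$ and $\nu=0.55$, whose sum was left there as a discrepancy. The value of $\nu$ came from a fit containing the logarithm, and the data would have to be fitted again before any agreement could be claimed.

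All results above are analytical, and no simulation or measurement is reported. The expansion to all orders uses full branches without critical points and, in higher dimension, the skew-product form. For maps with folds only the bounds of Sec.~\ref{sec:reinj} are obtained, and only when Eq.~(\ref{hyp}) holds. Whether the expansion survives for general dissipative flows remains open.

\end{document}
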